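\documentclass{article}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Fib}{\operatorname{Fib}}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}

\title{On the Reversibility Problem of One-Sided Cellular Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By a theorem of Kari, reversibility of cellular automata over $\ZZ^2$ is undecidable. Jalonen and Kari asked whether it is decidable for one-sided cellular automata, that is, over $\NN^2$. We show that it is, and we determine where the undecidability begins:
\begin{enumerate}[(i)]
\item for every fixed $d$, reversibility over $\NN^d$ is decidable in polynomial time,
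\item reversibility over a finitely generated submonoid of $\ZZ^d$ is decidable if and only if the monoid contains no copy of $\ZZ^2$, and
\item given any cellular automaton over $\ZZ^2$ and any rational half-plane, it is decidable whether the automaton has an inverse whose neighborhood lies in the half-plane.
\end{enumerate}
The algorithms come from bounds on the radius of the inverse. For one-sided cellular automata with $n$ states and neighborhood $\{0,e_1,\dots,e_d\}$ this radius is less than $3n/2$ in every dimension, which is optimal up to the factor $3/2$.
\end{abstract}

\section{Introduction}

A cellular automaton is reversible if another cellular automaton undoes it. Whether this can be recognized from the local rule is one of the oldest algorithmic problems of the subject. In dimension one there is an algorithm \cite{AmorosoPatt}, and the neighborhood of the inverse is small: with $n$ states and a neighborhood of two adjacent cells, $n-1$ consecutive cells suffice \cite{CzeizlerKari}. In dimension two Kari proved the problem undecidable \cite{Kari94}, so no computable function bounds the radius of the inverse. The positive results in higher dimensions that we know of assume that the rule is algebraic, either linear \cite{ItoOsatoNasu} or a group homomorphism \cite{BeaurKari}.

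Jalonen and Kari \cite{JalonenKari} used the construction of \cite{Kari94} to prove that conjugacy of reversible two-dimensional cellular automata is undecidable, and they ended with two questions. The first concerns conjugacy of reversible one-dimensional cellular automata, and its two-sided part was answered by Salo \cite{SaloConjugacy}. The second asks whether reversibility is decidable for one-sided cellular automata over $\NN^2$. As they point out, surjectivity is undecidable there, because composing with a shift makes any rule one-sided. That argument does not apply to reversibility, since the inverse would have to be one-sided too.

In this paper we answer the second question positively, in all dimensions and for arbitrary local rules. In Section~\ref{sec:onesided} we bound the radius of the inverse of a reversible cellular automaton over $\NN^d$ explicitly (Theorem~\ref{thm:orthant}). For $d\geq2$ the bound is smaller than the table of the local rule. We then give an algorithm that runs in polynomial time for each fixed $d$ (Theorem~\ref{thm:poly}). So over $\NN^2$ injectivity is tractable while surjectivity is undecidable. It also follows that reversibility is decidable for two-sided cellular automata that are permutive at a corner of their neighborhood.

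In Section~\ref{sec:mixed} we allow some directions to be two-sided. We prove that reversibility over $\ZZ^b\times\NN^a$ is decidable exactly when $b\leq1$, and we classify all finitely generated submonoids of $\ZZ^d$ in the same way (Theorem~\ref{thm:dichotomy}). In Section~\ref{sec:plane} we apply this to arbitrary reversible cellular automata over $\ZZ^2$. We show that a bound on how far the inverse looks in a single direction gives a computable bound in all directions (Theorem~\ref{thm:plane}). The bounds of these two sections are computable but very large.

All the proofs use a group that is present even when the rule has no algebraic structure. We compute a preimage row by row, starting from a guess for a distant row. The effect of a wrong guess on the next row is a bijection of the set of rows, and the bijections whose effect disappears within $n$ further rows form a group. In Section~\ref{sec:halfspace} we bound the length of the resulting chain of groups by taking leading coefficients in a finite group.

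Several ingredients are borrowed. In dimension one our equivalence relations are those used for definite automata \cite{PerlesRabinShamir}, and related ideas underlie the study of automorphisms of one-sided shifts in \cite{BoyleFranksKitchens}. The notion of a section comes from self-similar groups \cite{Nekrashevych}. Reduction by leading coefficients is familiar from Gr\"obner bases, and similar subgroups of the alphabet appear in the theory of group shifts \cite{Kitchens}. Section~\ref{sec:plane} uses the Welch sets of \cite{Hedlund}, a factorization modelled on Kari's block representation \cite{Kari96}, a dimension argument in the spirit of \cite{CzeizlerKari}, and a decidability theorem of Salo and T\"orm\"a \cite{SaloTorma,SaloRegular}.

\section{Preliminaries}

\subsection{Symbolic dynamics}

We let $\NN=\{0,1,2,\dots\}$. Intervals are intervals of integers, and maps are composed from right to left. An \emph{alphabet} is a finite set with at least two elements. The \emph{ball} of radius $s$ around $v\in\ZZ^d$ is $v+[-s,s]^d$, and distances are measured accordingly.

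Throughout, $M$ is a finitely generated submonoid of $\ZZ^d$. Its elements are \emph{cells}, and the elements of the compact space $A^M$ are \emph{configurations}. For $v\in M$ the \emph{shift} $\sigma_v$ is given by $\sigma_v(x)_w=x_{v+w}$. The \emph{units} of $M$ form the group $M\cap(-M)$. The following fact from convex geometry reduces most questions to the monoids $\ZZ^b\times\NN^a$.

\begin{proposition}\label{prop:coordinates}
If the group of units of $M$ has rank $b$, then some automorphism of $\ZZ^d$ maps $M$ into $\ZZ^b\times\NN^{d-b}$. One can be computed from generators of $M$.
\end{proposition}
\begin{proof}
The real cone spanned by $M$ is rational and polyhedral. The largest linear subspace $V$ in it has dimension $b$, because every integer point of $V$ has a positive multiple that is a unit. Suppose that $b<d$. There is a primitive integer linear form $w_1$ that vanishes on $V$ and is positive on the generators outside $V$. Extend it to a basis $w_1,\dots,w_{d-b}$ of the integer forms vanishing on $V$. After adding large multiples of $w_1$ to the others, all of them are nonnegative on $M$. Extend them to a basis of all integer forms, and use these forms as coordinates.
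\end{proof}

\subsection{Cellular automata}

A \emph{cellular automaton over $M$} is a map $F:A^M\to A^M$ of the form $F(x)_v=f((x_{v+w})_{w\in D})$, where the \emph{neighborhood} $D\subseteq M$ is finite and $f:A^D\to A$ is the \emph{local rule}. It has \emph{radius} $r$ if it has a neighborhood inside $[-r,r]^d$. It is \emph{one-sided} if $M=\NN^d$ and \emph{two-sided} if $M=\ZZ^d$. It is \emph{reversible} if it has an inverse that is a cellular automaton over $M$. The same local rule defines a cellular automaton over every larger submonoid of $\ZZ^d$, and we denote this by $F$ as well.

\begin{proposition}\label{prop:basic}
Let $F$ be a cellular automaton over $M$.
\begin{enumerate}[(i)]
\item If $F$ is injective over $M$, then it is injective over every larger submonoid.
\item $F$ is injective over $M$ if and only if it is reversible over $M$, and this holds if and only if it is reversible over $\ZZ^d$ and the inverse has a neighborhood in $M$.
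\item The intersection of two neighborhoods of $F$ is a neighborhood of $F$.
\end{enumerate}
\end{proposition}
\begin{proof}
The larger monoid is a union of translates of $M$, and $F$ acts on each of them as it does on $M$. This gives (i). An injective cellular automaton over $\ZZ^d$ is reversible \cite{Richardson}. If $F$ is injective over $M$, then by compactness $x_0$ is determined by finitely many cells of $F(x)$ in $M$. So the inverse over $\ZZ^d$ has a neighborhood in $M$, and its local rule inverts $F$ over $M$. This gives (ii). For (iii), if $x$ and $x'$ agree on the intersection, compare both with a configuration that equals $x$ on the first neighborhood and $x'$ on the second.
\end{proof}

\begin{proposition}\label{prop:bound}
Reversibility over $M$ is decidable if and only if the radius of the inverse of a reversible cellular automaton over $M$ is bounded by a computable function of its radius and its number of states.
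\end{proposition}
\begin{proof}
Given a bound, test the finitely many possible inverses. Given an algorithm, list the reversible rules with a given alphabet and radius, and search for their inverses.
\end{proof}

\begin{theorem}[\cite{AmorosoPatt}, \cite{Kari94}]\label{thm:classical}
Reversibility is decidable over $\ZZ$ and undecidable over $\ZZ^2$.
\end{theorem}

\subsection{Permutation groups}

Let $\ell(n)$ be the largest number of strict inclusions in a chain of subgroups of the symmetric group on $n$ points. The obvious bound $\ell(n)\leq\log_2 n!$ would be enough for all our decidability results. We also use two sharper facts.

\begin{proposition}[\cite{CameronSolomonTurull}, \cite{FurstHopcroftLuks}]\label{prop:groups}
We have $\ell(n)<3n/2$. From any generating set of a permutation group on $n$ points one can compute, in polynomial time, a generating set with at most $n^2$ elements.
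\end{proposition}

\section{Cellular automata on a half-space}\label{sec:halfspace}

This section sets up the tools for all three main results. We first express reversibility in terms of a chain of groups, and then bound the length of the chain under a finiteness assumption. The section ends with an example.

\subsection{Preliminary results about layered cellular automata}

Fix an alphabet $B$ and $d\geq0$, and let $X=B^{\ZZ^d}$. The elements of $X$ are called \emph{rows}. A \emph{controlled bijection} of radius $r\geq1$ is a family $(\Pi_u)_{u\in X}$ of bijections of $X$ such that both $(u,x)\mapsto\Pi_u(x)$ and $(u,x)\mapsto\Pi_u^{-1}(x)$ are given by local rules of radius $r$. It defines a cellular automaton $F$ over $\ZZ^d\times\NN$, acting on sequences of rows by
\[
F(x)_j=\Pi_{x_{j+1}}(x_j).
\]
We call such an $F$ \emph{layered}.

If $y=F(x)$, then $x_j=\Pi_{x_{j+1}}^{-1}(y_j)$. Applying this $n$ times gives $x_0=\Phi_n(x_n;y_0,\dots,y_{n-1})$, where
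\[
\Phi_0(u)=u,\qquad \Phi_{n+1}(u;y_0,\dots,y_n)=\Phi_n(\Pi_u^{-1}(y_n);y_0,\dots,y_{n-1}).
\]
For $u\in X$ and $i\in\ZZ^d$ let $q_n(u)_i$ be the function
\[
(y_0,\dots,y_{n-1})\longmapsto\Phi_n(u;y_0,\dots,y_{n-1})_i.
\]
Write $u\sim_n u'$ if $q_n(u)_i=q_n(u')_i$ for all $i$. This is a shift-invariant equivalence relation, and $\sim_0$ is equality. We also define
\[
c(u',u)=\Pi_{u'}^{-1}\Pi_u,\qquad\text{so that}\qquad c(u'',u)=c(u'',u')\,c(u',u).
\]
The following properties are immediate from the definitions.
\begin{enumerate}[(Q1)]
\item $q_n(u)_i$ depends only on the cells of $u$ within distance $nr$ of $i$.
\item For $k\geq n$, the function $q_k(u)_i$ is determined by the functions $q_n(u)_j$ with $j$ within distance $(k-n)r$ of $i$. In particular, $u\sim_n u'$ implies $u\sim_k u'$.
\item $u\sim_{n+1}u'$ if and only if $c(u',u)x\sim_n x$ for all $x\in X$.
\end{enumerate}

\begin{proposition}\label{prop:depth}
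A layered cellular automaton $F$ is injective if and only if, for some $m$, all rows are $\sim_m$-equivalent. In that case its inverse has radius $mr$.
\end{proposition}
\begin{proof}
If all rows are $\sim_m$-equivalent, then $x_0=\Phi_m(u;y_0,\dots,y_{m-1})$ for any fixed constant row $u$, and this is a local rule for the inverse. Conversely, let $F$ be injective. By Proposition~\ref{prop:basic} there is an $m$ such that the first $m$ rows of $F(x)$ determine $x_0$. Any rows $u,y_0,\dots,y_{m-1}$ occur as $x_m,F(x)_0,\dots,F(x)_{m-1}$ for some $x$. Hence $\Phi_m$ does not depend on $u$.
\end{proof}

The least such $m$ is the \emph{depth} of $F$. Our task is to bound it.

A \emph{gate} with \emph{support} $S$, where $S\subseteq\ZZ^d$ is finite, is a bijection of $X$ that applies a permutation of $B^S$ to the cells of $S$ and leaves the other cells alone. The gates form a group. A set of gates is \emph{shift-invariant} if it is closed under conjugation by shifts. A bijection $g$ of $X$ has \emph{range} $\rho$ if, for every $i$, both $(gx)_i$ and $(g^{-1}x)_i$ depend only on the cells of $x$ within distance $\rho$ of $i$. If such a bijection changes only cells in a ball of radius $s$, then it is a gate supported in the concentric ball of radius $s+\rho$.

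Let
\[
W_n=\{g\mid g\text{ is a gate and }gx\sim_n x\text{ for all }x\in X\}.
\]
These sets form an increasing chain of shift-invariant groups, and $W_0$ is trivial. The \emph{level} of a gate $g$ is the least $n$ with $g\in W_n$, if there is one. The \emph{sections} of $g$ are the maps $c(gx,x)$ with $x\in X$.

\begin{proposition}\label{prop:sections}
Let $g$ be a gate.
\begin{enumerate}[(i)]
\item The section $c(gx,x)$ is a gate of range $2r$. It depends only on the cells of $x$ in a fixed finite set.
\item If $g$ has level $n\geq1$, then the largest level of its sections is $n-1$.
\item Suppose that $F$ is injective and has depth $m$. Then every gate has level at most $m$. Moreover, suppose that any two rows differing in finitely many cells lie in one orbit of the group generated by a set of gates. Then this set contains a gate of level $m$.
\end{enumerate}
\end{proposition}
\begin{proof}
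Every $c(u',u)$ has range $2r$. If $u$ and $u'$ agree outside a finite set $S$, then $c(u',u)$ changes only cells within distance $2r$ of $S$. It is then determined by the cells of $u$ and $u'$ within distance $4r$ of $S$. This proves (i). By (Q3), $g\in W_{k+1}$ if and only if all sections of $g$ lie in $W_k$, which proves (ii). The first claim of (iii) is clear. If the given set were contained in $W_{m-1}$, then rows differing in finitely many cells would be $\sim_{m-1}$-equivalent. By (Q1) all rows would be, contrary to the choice of $m$.
\end{proof}

\subsection{Counting levels}

The next proposition is where the dimension disappears from the problem.

\begin{proposition}\label{prop:chain}
Let $H$ be a shift-invariant group of gates and let $n\geq0$. Let $\kappa:X\to Y$ be a map to a finite set that depends on only finitely many cells. Suppose that, for every $h\in H$, the value $\kappa(x)$ determines $q_n(hx)_0$. Then at most $\ell(|Y|)$ integers greater than $n$ are levels of elements of $H$.
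\end{proposition}
\begin{proof}
Write $x\equiv x'$ if $q_n(hx)_0=q_n(hx')_0$ for all $h\in H$. This equivalence relation has at most $|Y|$ classes, and $H$ permutes them. For $h\in H$ and $i\in\ZZ^d$, let $h_i$ be the permutation of the classes induced by $\sigma_ih\sigma_{-i}$. For each $i$ the map $h\mapsto h_i$ is a homomorphism. A gate that does not change the cells on which $\kappa$ depends fixes every class, so for each $h$ only finitely many $h_i$ are nontrivial. If $h_i=1$, then $q_n(hx)_i=q_n(x)_i$ for all $x$. Applying this to $h\eta^{-1}$, we get for $h,\eta\in H$ that
\begin{equation}\label{eq:agree}
h_i=\eta_i\quad\Longrightarrow\quad q_n(hx)_i=q_n(\eta x)_i\ \text{ for all }x\in X.
\end{equation}

Fix an injective homomorphism $\theta:\ZZ^d\to\mathbb{R}$. For $k\geq n$ define the group of leading coefficients
\[
L_k=\{h_0\mid h\in H\cap W_k\text{ and }h_i=1\text{ whenever }\theta(i)<0\}.
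\]
These are subgroups of a symmetric group on at most $|Y|$ points, and $L_k\subseteq L_{k+1}$. It is enough to show that $L_k=L_{k+1}$ implies $H\cap W_{k+1}\subseteq W_k$.

Suppose that $L_k=L_{k+1}$. For each $a\in L_k$ choose $\eta^a\in H\cap W_k$ with $\eta^a_0=a$ and $\eta^a_i=1$ whenever $\theta(i)<0$. These finitely many gates have finitely many nontrivial coefficients. So there is $\varepsilon>0$ such that $\eta^a_i\neq1$ implies $i=0$ or $\theta(i)\geq\varepsilon$.

Let $h\in H\cap W_{k+1}$. If some $h_i$ is nontrivial, take the one with $\theta(i)$ least. Then $a=h_i$ belongs to $L_{k+1}=L_k$. Multiply $h$ on the left by the inverse of $\sigma_{-i}\eta^a\sigma_i$. The product is again in $H\cap W_{k+1}$, its coefficient at $i$ is trivial, and the only other coefficients that have changed are at cells $j$ with $\theta(j)\geq\theta(i)+\varepsilon$. After finitely many such steps either all coefficients are trivial, or the least value of $\theta$ at a nontrivial coefficient has grown by at least $\varepsilon$. Repeating, we find for every real $t$ a gate $\eta\in H\cap W_k$ such that $h_j=\eta_j$ whenever $\theta(j)\leq t$.

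Now fix a cell $i$, and take $t$ so large that $\theta\leq t$ on the ball of radius $(k-n)r$ around $i$. By \eqref{eq:agree} and (Q2),
\[
q_k(hx)_i=q_k(\eta x)_i=q_k(x)_i
\]
for all $x$. Since $i$ was arbitrary, $h\in W_k$.
\end{proof}

\subsection{Example: A reversible one-sided cellular automaton with a large inverse}\label{sec:example}

Linear growth of the radius of the inverse is known to occur already in dimension one \cite{CzeizlerKari}. We include a one-sided example, in which rows are single letters. Let $B=\{1,\dots,n\}$ with $n\geq3$. For $a\leq n-2$ let $\Pi_a$ exchange $a+1$ and $a+2$, and let $\Pi_{n-1}$ and $\Pi_n$ be the identity.

\begin{proposition}\label{prop:example}
The cellular automaton $F(x)_j=\Pi_{x_{j+1}}(x_j)$ is reversible over $\NN$, and every radius of its inverse is at least $n-2$.
\end{proposition}
\begin{proof}
Suppose that $F(x)=F(x')$ and $x_j\neq x'_j$. Then $x_{j+1}\neq x'_{j+1}$, and each of $x_j,x'_j$ is moved by $\Pi_{x_{j+1}}$ or by $\Pi_{x'_{j+1}}$. Hence $\min(x_{j+1},x'_{j+1})<\min(x_j,x'_j)$. This cannot continue forever, so $F$ is injective. On the other hand $\Pi_a(a+2)=\Pi_{a+1}(a+1)$ for $a\leq n-2$. We can therefore choose $x,x'$ with $\{x_j,x'_j\}=\{n-1-j,n-j\}$ for $0\leq j\leq n-2$ whose images agree in the cells $0,\dots,n-3$.
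\end{proof}

Letting $F$ act along one coordinate gives the same lower bound over $\NN^d$.

\section{One-sided case}\label{sec:onesided}

We now answer the question of Jalonen and Kari. For $v\in\ZZ^d$ let $\hgt(v)=v_1+\dots+v_d$, and let
\[
\Delta_r=\{v\in\NN^d\mid\hgt(v)\leq r\}.
\]
Every one-sided cellular automaton has a neighborhood of this form. A cellular automaton is \emph{permutive} at a cell of its neighborhood if, whenever the other cells are fixed, the local rule is a permutation as a function of that cell. Over $\NN^d$ the origin influences no other cell. So a reversible one-sided cellular automaton is permutive at the origin, and this condition can be read from the local rule.

\subsection{The radius of the inverse}

\begin{theorem}\label{thm:orthant}
Let $F$ be a cellular automaton with alphabet $A$ and neighborhood $\Delta_r$, where $r\geq1$, and suppose that $F$ is permutive at the origin. Let $m=\ell(|A|^{|\Delta_{r-1}|})$. The following are equivalent:
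\begin{enumerate}[(i)]
\item $F$ is reversible over $\NN^d$,
\item $F$ is reversible over $\ZZ^d$,
\item $F$ has an inverse with neighborhood $\Delta_{mr-1}$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:basic}, (iii) implies (i) and (i) implies (ii). Assume (ii).

Cut $\ZZ^d$ into the slabs $\{v\mid jr\leq\hgt(v)<(j+1)r\}$, where $j\in\ZZ$, and identify the slabs by translations along $e_d$. Group the $r$ cells of a slab that have the same first $d-1$ coordinates. A pattern on a slab then becomes a row in $(A^r)^{\ZZ^{d-1}}$, and $F$ takes the form $F(x)_j=\Pi_{x_{j+1}}(x_j)$.

Call a map on rows \emph{triangular} if its value in each original cell $v$ depends only on the cells of the slab that lie in $v+\NN^d$. Compositions of triangular maps are triangular, and each $\Pi_u$ is triangular. By permutivity the equation $\Pi_u(x)=y$ has a unique solution, which is found cell by cell in the order of decreasing height. The value of $x$ in the cell $v$ is computed from the cells of $y$ and $u$ that lie in $v+\NN^d$. Thus $\Pi$ is a controlled bijection, and each $\Pi_u^{-1}$ is triangular.

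The resulting layered cellular automaton is injective. Indeed, two configurations on the slabs $j\geq0$ with the same image extend, one slab at a time, to two configurations on $\ZZ^d$ with the same image. Let $m'$ be its depth.

Let $H$ be the group of gates $h$ such that $h$ and $h^{-1}$ are triangular. It is shift-invariant, it contains every permutation of the letters in a single original cell, and it contains the sections of all gates. By Proposition~\ref{prop:sections}, it has elements of each of the levels $1,\dots,m'$. For $h\in H$, the letter $(hx)_0$ consists of the cells $0,e_d,\dots,(r-1)e_d$ of $hx$, so it is determined by the restriction of $x$ to $\Delta_{r-1}$. Apply Proposition~\ref{prop:chain} with $n=0$ and with this restriction as $\kappa$. We get $m'\leq m$.

Hence the state of $x$ at the origin is determined by the slabs $0,\dots,m-1$ of $F(x)$. Its computation by $\Phi_m$ reads only cells of $\NN^d$, which gives (iii).
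\end{proof}

We have $mr<\frac32r|A|^{|\Delta_{r-1}|}$. For $d\geq2$ this is less than the number $|A|^{|\Delta_r|}$ of entries in the local rule, because $|\Delta_r|\geq|\Delta_{r-1}|+r+1$.

\begin{corollary}\label{cor:orthant}
The following hold in every dimension $d$:
\begin{enumerate}
\item Reversibility of one-sided cellular automata is decidable.
\item A reversible one-sided cellular automaton with $n$ states and neighborhood $\{0,e_1,\dots,e_d\}$ has an inverse of radius less than $3n/2$. For $n\geq3$, radius at least $n-2$ is sometimes necessary.
\item Reversibility is decidable for two-sided cellular automata that are permutive at a vertex of the convex hull of their neighborhood.
\end{enumerate}
\end{corollary}
\begin{proof}
{\it 1.} Check permutivity at the origin, and then condition (iii) of Theorem~\ref{thm:orthant}.

{\it 2.} Take $r=1$, and use Propositions~\ref{prop:groups} and~\ref{prop:example}.

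{\it 3.} Compose with a shift so that the vertex is the origin. The monoid generated by the neighborhood then has no nonzero units. By Proposition~\ref{prop:coordinates} we may assume that it lies in $\NN^d$, and Theorem~\ref{thm:orthant} applies.
\end{proof}

\subsection{A polynomial-time algorithm}

The table of the inverse can be far too large to write down. We avoid it by computing with generators of groups. The input is the table of the local rule on $\Delta_r$, with $r\geq1$. For fixed $d$, giving the rule on a cube instead changes the size of the input only polynomially.

\begin{theorem}\label{thm:poly}
For every fixed $d$, reversibility of cellular automata over $\NN^d$ is decidable in polynomial time.
\end{theorem}
\begin{proof}
Let $N=|A|^{|\Delta_r|}$ be the size of the table. Reject unless $F$ is permutive at the origin. Let $t=2N+1$, and for $0\leq j\leq t$ let
\[
S_j=\{v\in\NN^d\mid jr\leq\hgt(v)<(j+1)r\}.
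\]
These sets have size polynomial in $N$. The number $m$ of Theorem~\ref{thm:orthant} is less than $2N$. So $F$ is reversible if and only if the restriction of $F(x)$ to $S_0\cup\dots\cup S_{t-1}$ determines the restriction of $x$ to $S_0$.

Let $\Gamma_j$ be the group of permutations $g$ of $A^{S_j}$ such that $g$ and $g^{-1}$ are triangular. For $v\in S_j$ put $C(v)=(v+\NN^d)\cap S_j$. An element of $\Gamma_j$ induces a permutation of each set $A^{C(v)}$, and these permutations determine it. So $\Gamma_j$ acts faithfully on the disjoint union of these sets, which has at most $|S_j|N$ points. We store elements of $\Gamma_j$ in this form.

As before, each $u\in A^{S_{j+1}}$ gives an element $\Pi_u\in\Gamma_j$, and we put $c(u',u)=\Pi_{u'}^{-1}\Pi_u$. Let $\sim_0$ be equality on $A^{S_0}$, and define $\sim_{j+1}$ on $A^{S_{j+1}}$ by (Q3). Then $F$ is reversible if and only if all elements of $A^{S_t}$ are $\sim_t$-equivalent.

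Let $Z_t\leq\Gamma_t$ be generated by the transpositions of two letters in a single cell. It is transitive on $A^{S_t}$. For $j<t$ let
\[
Z_j=\langle c(gu,u)\mid g\in Z_{j+1},\ u\in A^{S_{j+1}}\rangle.
\]
By (Q3), $Z_{j+1}$ preserves every $\sim_{j+1}$-class if and only if $Z_j$ preserves every $\sim_j$-class. Therefore $F$ is reversible if and only if $Z_0$ is trivial.

It remains to compute generators of $Z_j$ from generators of $Z_{j+1}$. Since $c(ghu,u)=c(ghu,hu)c(hu,u)$, it is enough to let $g$ run through the generators. Fix $g$ and a letter $0\in A$, and write $0$ also for the constant pattern. Every $u$ is reached from $0$ by changing one cell at a time. So the maps $c(gu,u)$ generate the same group as $c(g0,0)$ together with the maps
\[
\delta=c(gu,u)^{-1}c(gu',u'),
\]
where $u$ and $u'$ differ in a single cell $p\in S_{j+1}$.

For $v\in S_j$, the action of $c(gu,u)$ on $A^{C(v)}$ depends only on the cells of $u$ in $v+\NN^d$, because $g$ is triangular. Hence $\delta$ acts trivially on $A^{C(v)}$ unless $p\in v+\NN^d$. In that case every cell of $(v+\NN^d)\cap S_{j+1}$ is at distance less than $2r$ from $p$. So $\delta$ does not change if we set $u$ and $u'$ to $0$ at distance $2r$ or more from $p$. This leaves at most $|S_{j+1}|\,|A|^{(4r)^d+1}$ choices. That number is polynomial in $N$, since $|\Delta_r|\geq r^d/d!$.

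Each of these generators can be computed in polynomial time. By Proposition~\ref{prop:groups} we reduce them to a generating set whose size is at most the square of the degree, and go on to the next $j$. There are $t$ such stages.
\end{proof}

\section{Mixed case}\label{sec:mixed}

Over $\ZZ\times\NN$ the maps $\Pi_u$ need not be triangular, and products of sections can have arbitrarily large range. So Proposition~\ref{prop:chain} does not apply directly. We show that it applies modulo $W_n$ between any two consecutive levels of gates with small support.

\subsection{The depth of a layered cellular automaton}

\begin{theorem}\label{thm:layered}
The depth of an injective layered cellular automaton over $\ZZ^d\times\NN$ is bounded by a computable function of $d$, the size of the alphabet $B$, and the radius $r$ of the controlled bijection.
\end{theorem}
\begin{proof}
Call a gate \emph{small} if it is supported in some ball of radius $15r$. Up to shifts there are at most $(|B|^{(30r+1)^d})!$ small gates, so they have at most this many different levels. The least of these levels is $0$. The greatest is the depth, by Proposition~\ref{prop:sections}(iii). It is therefore enough to prove that any two consecutive levels $n<m$ of small gates satisfy
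\begin{equation}\label{eq:gap}
m\leq n+2+\ell\big(|B|^{(2(n+2)r+1)^d}\big).
\end{equation}

Fix such $n$ and $m$. We use the following sets of gates:
\begin{itemize}
\item $\mathcal T$ is the set of gates in $W_{m-1}$ that have range $2r$,
\item $H$ is the group generated by the sections of the elements of $\mathcal T$,
\item $K$ is the group generated by the gates in $W_{m-1}$ that are supported in a ball of radius $9r$,
\item $K'$ is the group generated by the small gates in $W_{m-1}$.
\end{itemize}
All four are shift-invariant and closed under inverses. By the choice of $n$ and $m$ we have $K'\subseteq W_n$. By Proposition~\ref{prop:sections}, every section of an element of $W_{m-1}$ lies in $\mathcal T$. A gate of level $m$ has a section of level $m-1$, which lies in $\mathcal T$. Taking further sections, we see that $H$ has elements of every level up to $m-2$.

\textbf{(i)} We claim that
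\begin{equation}\label{eq:vary}
c(gx,x)^{-1}c(gx',x')\in K\qquad\text{for all }g\in\mathcal T\text{ and }x,x'\in X.
\end{equation}
The sections of $g$ depend on only finitely many cells, so we may assume that $x$ and $x'$ differ in a single cell $i$. Then $gx$ and $gx'$ differ only within distance $2r$ of $i$. For every row $z$, the rows $c(gx,x)z$ and $c(gx',x')z$ therefore differ only within distance $3r$ of $i$. So the gate in \eqref{eq:vary} changes only cells within distance $5r$ of $i$. It has range $4r$, and hence it is supported in a ball of radius $9r$. It lies in $W_{m-1}$ because both factors do.

\textbf{(ii)} We claim that
\begin{equation}\label{eq:conj}
p^{-1}Kp\subseteq K'\qquad\text{for all }p\in\mathcal T.
\end{equation}
Let $k\in W_{m-1}$ be supported in a ball of radius $9r$. Then $p^{-1}kp$ changes only cells in the concentric ball of radius $11r$. Their new contents depend only on the concentric ball of radius $15r$. So $p^{-1}kp$ is a small gate in $W_{m-1}$.

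\textbf{(iii)} Fix a row $z$. We claim that every element of $H$ has the form $c(gz,z)k'$ with $g\in W_{m-1}$ and $k'\in K'$. The identity has this form. The generating set of $H$ is closed under inverses, since $c(fx,x)^{-1}=c(f^{-1}(fx),fx)$. So it is enough to show that the form is preserved under left multiplication by a generator $c(fx,x)$, where $f\in\mathcal T$.

Put $p=c(gz,z)$, which lies in $\mathcal T$. By \eqref{eq:vary} we have $c(fx,x)=c(fgz,gz)k$ for some $k\in K$. Hence
\[
c(fx,x)\,p\,k'=c(fgz,gz)\,c(gz,z)\,(p^{-1}kp)\,k'=c(fgz,z)\,(p^{-1}kp)\,k'.
\]
By \eqref{eq:conj} this has the required form.

\textbf{(iv)} Let $h\in H$. Applying (iii) to $h^{-1}$, we can write $h=kp$, where $k\in K'\subseteq W_n$ and $p$ has range $2r$. Then $q_n(hx)_0=q_n(px)_0$. By (Q1), this is determined by the restriction of $x$ to the ball of radius $(n+2)r$ around the origin. Apply Proposition~\ref{prop:chain} with this restriction as $\kappa$. Since $H$ has elements of all the levels $n+1,\dots,m-2$, we obtain \eqref{eq:gap}.
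\end{proof}

\subsection{Reversibility over submonoids of $\ZZ^d$}

\begin{theorem}\label{thm:dichotomy}
Reversibility of cellular automata over a finitely generated submonoid $M$ of $\ZZ^d$ is decidable if and only if $M$ contains no subgroup isomorphic to $\ZZ^2$. In particular, it is decidable over $\ZZ^b\times\NN^a$ if and only if $b\leq1$.
\end{theorem}
\begin{proof}
Suppose that $M$ contains such a subgroup. Then $M$ is a union of its cosets, and a cellular automaton with a neighborhood in the subgroup acts on each coset independently. So the problem is undecidable by Theorem~\ref{thm:classical}.

Otherwise the group of units has rank $b\leq1$. By Proposition~\ref{prop:bound} we need a computable bound on the radius of the inverse. By Propositions~\ref{prop:coordinates} and~\ref{prop:basic} it is enough to find one for the monoids $M_a=\ZZ^b\times\NN^a$. We use induction on $a$. The case $a=0$ is trivial if $b=0$, and follows from Theorem~\ref{thm:classical} if $b=1$.

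Let $F$ be reversible over $M_{a+1}=M_a\times\NN$, with alphabet $A$ and radius $r\geq1$. Group $r$ consecutive cells in the last direction, and put $B=A^r$. Then $F(x)_j=\Pi_{x_{j+1}}(x_j)$, where $x_j\in B^{M_a}$. The map
\[
(u,x)\longmapsto(u,\Pi_u(x))
\]
is a cellular automaton over $M_a$ with alphabet $B^2$ and radius $r$. It is injective, because $F$ is injective and $x_0$ influences only $F(x)_0$. So it is reversible, and by induction the radius of its inverse is computably bounded.

The same local rules now define a controlled bijection of $B^{\ZZ^{a+b}}$ whose radius is computably bounded. The corresponding layered cellular automaton is $F$ over $\ZZ^{a+b}\times\NN$, and it is injective by Proposition~\ref{prop:basic}(i). Theorem~\ref{thm:layered} and Proposition~\ref{prop:depth} bound the radius of its inverse. By Proposition~\ref{prop:basic}(ii) and (iii), the same bound holds over $M_{a+1}$.
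\end{proof}

\section{Two-dimensional two-sided case}\label{sec:plane}

Theorem~\ref{thm:dichotomy} covers the reversible cellular automata over $\ZZ^2$ for which neither the rule nor its inverse looks below the origin. Here we remove this restriction, and assume only that we know how far below the origin the inverse looks. We need the following result.

\begin{theorem}[\cite{SaloTorma}, \cite{SaloRegular}]\label{thm:regular}
Given a cellular automaton $G$ over $\ZZ$, it is decidable whether there is a cellular automaton $G'$ with $GG'G=G$.
\end{theorem}

As in Proposition~\ref{prop:bound}, it follows that if $G'$ exists, then its radius can be bounded by a computable function of the radius and the number of states of $G$.

\begin{theorem}\label{thm:plane}
There is a computable function $R$ with the following property. Let $F$ be a reversible cellular automaton over $\ZZ^2$ with $n$ states and radius $r$, and let $k\in\NN$. If $F^{-1}$ has a neighborhood in $\ZZ\times[-k,\infty)$, then $F^{-1}$ has radius $R(n,r,k)$.
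\end{theorem}
\begin{proof}
We may assume that $r\geq1$. Compose $F$ with $\sigma_{(r,r)}$ and group the cells into squares of side $2r+k$. After this, $F$ has neighborhood $\{0,1\}^2$ and $F^{-1}$ has a neighborhood in $\ZZ\times[-1,\infty)$. Let $A$ be the new alphabet. In this proof, \emph{bounded} means bounded by a computable function of $|A|$.

Let $X=A^\ZZ$. In terms of rows we have $F(x)_j=f(x_j,x_{j+1})$ for a map $f:X^2\to X$, and
\begin{equation}\label{eq:closing}
\text{the rows }F(x)_0,F(x)_1,\dots\text{ determine the rows }x_1,x_2,\dots
\end{equation}
Fix a letter $0\in A$, and write $0$ also for the constant row and for the pair of two such rows. For $p=(w,u)\in X^2=(A^2)^\ZZ$ define
\[
G(p)=(f(w,u),u),\qquad \Fib(p)=\{w'\in X\mid f(w',u)=f(w,u)\}.
\]
Thus $G$ is a cellular automaton over $\ZZ$, and $\Fib(p)$ depends only on $G(p)$. We will identify all the sets $\Fib(p)$ by local maps of bounded radius. This lets us factor $F$ into a reversible cellular automaton over $\ZZ\times\NN$ and a map whose inverse is known.

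\textbf{(i)} There is a cellular automaton $G'$ of bounded radius with $GG'G=G$. By Theorem~\ref{thm:regular} it is enough to find one of any radius. Given $(y,u)\in X^2$, form the configuration whose rows with index $0,1,2,\dots$ are
\[
y,\ f(u,0),\ f(0,0),\ f(0,0),\ \dots
\]
and whose other rows are $0$. Let $w$ be row $0$ of its preimage under $F$, and put $G'(y,u)=(w,u)$. If $(y,u)$ is in the image of $G$, then by \eqref{eq:closing} row $1$ of this preimage is $u$. Hence $G(w,u)=(y,u)$.

\textbf{(ii)} For $b,b'\in A^2$ let $T(b,b')$ be the following $A\times A$ matrix of zeros and ones. Consider the $2\times2$ square with columns $b$ and $b'$. The entry at $(a,a')$ is $1$ if replacing the lower row of this square by $aa'$ does not change the value of the local rule. A \emph{path} for $p$ on an interval is a sequence $(w_i)$ on that interval such that $T(p_i,p_{i+1})$ has entry $1$ at $(w_i,w_{i+1})$ for all consecutive indices. So $\Fib(p)$ is the set of paths on $\ZZ$.

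For $t\geq1$ let $N_t(p;a,a')$ be the number of paths on $[-t,t]$ from $a$ to $a'$. Say that $(a,a')$ is \emph{admissible} at $t$ if some path on $(-\infty,-t]$ ends in $a$ and some path on $[t,\infty)$ begins with $a'$. This does not depend on $p_0$. Let $L=|A|^3+1$. We claim that, for $t=L$,
\begin{equation}\label{eq:count}
N_t(p;a,a')=N_t(p';a,a')
\end{equation}
whenever $p$ and $p'$ differ only in cell $0$ and $(a,a')$ is admissible at $t$.

We first prove \eqref{eq:count} for all $t$ that exceed the radius of $F^{-1}$ by at least two. For $p=(w,u)$, let $y(p)$ be the image of the configuration that has $w$ and $u$ as rows $0$ and $1$ and is $0$ elsewhere. Let $E(p)$ be the set of $x$ such that $F(x)$ agrees with $y(p)$ in all rows $j\geq0$. By \eqref{eq:closing},
\[
E(p)=\{x\mid x_0\in\Fib(p),\ x_1=u,\ x_j=0\text{ for all }j\geq2\}.
\]
In the rows $j\geq0$, the configurations $y(p)$ and $y(p')$ can differ only in the cells of $\{-1,0\}\times\{0,1\}$. Let $\gamma$ permute the letters in each of these four cells so as to turn the letter of $y(p)$ into that of $y(p')$. Then $F^{-1}\gamma F$ maps $E(p)$ bijectively onto $E(p')$, and it changes only cells in the square $(-t,t)^2$.

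Prescribe the contents of all cells outside this square as follows. In row $0$ use two infinite paths that witness the admissibility of $(a,a')$, in row $1$ use $u$, and elsewhere use $0$. The cells of the square that lie in negative rows are unconstrained in $E(p)$. So exactly $N_t(p;a,a')\,|A|^{(2t-1)(t-1)}$ elements of $E(p)$ have the prescribed contents. The same formula holds for $p'$, and $F^{-1}\gamma F$ matches the two sets. This proves \eqref{eq:count} for large $t$.

To pass to $t=L$, let $V_t(b)\subseteq\mathbb{Q}^A$ be spanned by the row vectors
\[
e_a\,T(p_{-t},p_{-t+1})\cdots T(p_{-2},p_{-1}),
\]
where $p$ is arbitrary with $p_{-1}=b$, and $a$ ends a path for $p$ on $(-\infty,-t]$. Expanding the first factor shows that $V_{t+1}(b)\subseteq V_t(b)$. Splitting off the last factor shows that
\[
V_{t+1}(b)=\sum_{b'\in A^2}V_t(b')\,T(b',b).
\]
So the family $(V_t(b))_{b}$ decreases with $t$, and it is constant as soon as two consecutive terms agree. Its total dimension is at most $|A|^3$, so it is constant for $t\geq L$. The same holds for the spaces $V'_t(b)$ of column vectors defined symmetrically on the right. The left and right halves of $p$ can be chosen independently. Hence all instances of \eqref{eq:count} for a given $t$ together say exactly that
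\[
V_t(b)\,\big(T(b,b_0)T(b_0,b')-T(b,b_1)T(b_1,b')\big)\,V'_t(b')=0
\]
for all $b,b',b_0,b_1\in A^2$. This holds for large $t$, and so it holds for $t=L$.

\textbf{(iii)} We construct bijections $\beta_p:\Fib(p)\to\Fib(0)$. Turn $p$ into $0$ in $2L+1$ rounds, each of which sets $p_i$ to $(0,0)$ for all $i$ in one residue class modulo $2L+1$. Within a round the intervals $[i-L,i+L]$ are disjoint, and the matrices joining adjacent intervals do not change. Take a path on $\ZZ$ for the old parameter. By \eqref{eq:count}, on each of these intervals the old and the new parameter have equally many paths with the same endpoints as the given one. Match them in lexicographic order. This gives a path on $\ZZ$ for the new parameter, and the same procedure with the two parameters exchanged is its inverse.

Let $\beta_p$ be the composition over all rounds. The maps $(p,w)\mapsto\beta_p(w)$ and $(p,w)\mapsto\beta_p^{-1}(w)$ are local with bounded radius, and they commute with the shift by $2L+1$.

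\textbf{(iv)} For $p=(w,u)$ define $\lambda(p)=\beta_{G'G(p)}(w)$. This makes sense because $\Fib(G'G(p))=\Fib(p)$. The map
\[
\Lambda:X^2\to\Fib(0)\times G(X^2),\qquad\Lambda(p)=(\lambda(p),G(p)),
\]
is a bijection. Its inverse sends $(w,(y,u))$ to $(\beta_{G'(y,u)}^{-1}(w),u)$. Both maps are local with bounded radius.

Cut a configuration $x$ into the pairs of rows $p^{(j)}=(x_{2j},x_{2j+1})$. Let $P(x)$ be the configuration whose pairs of rows are
\[
z^{(j)}=\Lambda^{-1}\big(\lambda(p^{(j+1)}),G(p^{(j)})\big).
\]
After grouping the cells into rectangles of width $2L+1$ and height $2$, the map $P$ is a reversible cellular automaton, and $P$ and $P^{-1}$ have bounded radius. So $U=FP^{-1}$ is a reversible cellular automaton with bounded radius and a bounded number of states.

Let $z=P(x)$ and $y=F(x)=U(z)$. We have $G(z^{(j)})=(y_{2j},x_{2j+1})$, and $x_{2j+2}$ is a row of $p^{(j+1)}=\Lambda^{-1}(\lambda(z^{(j)}),G(z^{(j+1)}))$. Hence $z^{(j)}$ and $z^{(j+1)}$ determine both $y_{2j}$ and $y_{2j+1}=f(x_{2j+1},x_{2j+2})$. So $U$ has a neighborhood in $\ZZ\times\NN$. Conversely, by \eqref{eq:closing} the rows $y_0,y_1,\dots$ determine $G(p^{(0)})=(y_0,x_1)$ and $p^{(1)}$, and hence $z^{(0)}$. So $U^{-1}$ also has a neighborhood in $\ZZ\times\NN$.

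Thus $U$ is reversible over $\ZZ\times\NN$. By Theorem~\ref{thm:dichotomy} and Proposition~\ref{prop:bound}, the radius of $U^{-1}$ is bounded. So is the radius of $F^{-1}=P^{-1}U^{-1}$.
\end{proof}

\begin{corollary}\label{cor:plane}
Given a cellular automaton $F$ over $\ZZ^2$ and a half-plane defined by a linear inequality with rational coefficients, it is decidable whether $F$ has an inverse with a neighborhood in that half-plane.
\end{corollary}
\begin{proof}
An automorphism of $\ZZ^2$ takes the integer points of the half-plane into $\ZZ\times[-k,\infty)$ for some $k\in\NN$. Theorem~\ref{thm:plane} then leaves finitely many possible inverses to test.
\end{proof}

In particular, take any family of reversible two-dimensional cellular automata whose inverses have no computable bound on their radii, such as the one obtained from \cite{Kari94}. Then the reach of these inverses has no computable bound in any single rational direction.

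\section{Conclusion}

We have shown that reversibility of one-sided cellular automata is decidable in every dimension, in polynomial time when the dimension is fixed. Among the finitely generated submonoids of $\ZZ^d$, reversibility is undecidable only for those that contain $\ZZ^2$. Even over $\ZZ^2$, confining the inverse to a given half-plane makes the problem decidable.

For $\NN^d$ our bound is close to optimal for the smallest neighborhood. The bound of Theorem~\ref{thm:layered}, on the other hand, is a tower of exponentials whose height depends on the alphabet, and we know no example that comes near it.

\begin{question}
Is the radius of the inverse of a reversible cellular automaton over $\ZZ\times\NN$ polynomial in the size of its local rule? Is reversibility over $\ZZ\times\NN$ decidable in polynomial time?
\end{question}

The proof of Theorem~\ref{thm:plane} uses that rows are one-dimensional, both in Theorem~\ref{thm:regular} and in the counting of paths. In higher dimensions our results cover only the case $k=0$ of the following problem.

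\begin{question}
Let $d\geq3$. Given $k\in\NN$ and a cellular automaton over $\ZZ^d$ with a neighborhood in $\NN^d$, is it decidable whether it has an inverse with a neighborhood in $[-k,\infty)^d$?
\end{question}

\end{document}
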